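\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{mytheorem}{Theorem}
\newtheorem{myproposition}{Proposition}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tE}{\tilde{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof for Minimal Actuator Placement with Bounds on Control Effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of actuating as few states of an $n$-state linear system as possible while keeping the volume reachable with unit input energy above a prescribed level. Tzoumas, Rahimian, Pappas and Jadbabaie approximate it within a logarithmic factor, tolerating a small violation of the bound, by running a greedy algorithm inside a bisection. We give a short, self-contained proof of their theorem. It rests on the convexity of one polynomial and on one inequality for a greedy step, used twice. The proof also gives more: a single greedy run meets the bound exactly and is within a factor $O(\log n)$ of optimal on every feasible instance. Next, we derive the theorem for the original bisection algorithm from the same two facts. The explicit expression originally given for its approximation factor can fail, and we prove that twice that expression is valid.
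\end{abstract}

\section{Introduction}

In a large network, such as a power grid or a biological circuit, only a few states can be driven directly. How to choose them has become a standard question in control; see the surveys \cite{ballotta,dutta}. Even when controllability is the only requirement, the smallest actuator set is NP-hard to approximate within some constant multiple of $\log n$, where $n$ is the number of states \cite{olshevsky}. Moreover, a controllable network may need an impractical amount of input energy \cite{pasqualetti}.

For this reason, Tzoumas, Rahimian, Pappas and Jadbabaie \cite{tzoumas} ask for the fewest actuators whose controllability Gramian $W$ satisfies $\log\det(W^{-1})\le E$. Their main theorem \cite[Theorem 2]{tzoumas} provides a set that nearly meets this bound. Its size is optimal up to a logarithmic factor, which is $O(\log n)$ for a range of the parameters. Their proof replaces $W$ by $W+\epsilon I$ and has four parts. It shows that the perturbed constraint forces controllability, proves supermodularity by differentiating along a path of matrices, invokes Wolsey's theorem on submodular cover \cite{wolsey}, and analyzes a bisection that searches for $\epsilon$.

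In this paper, we give a direct proof. Specifically, we scale the fully actuated Gramian to the identity and perturb $W$ to $(1-\epsilon)W+\epsilon I$. The determinant is then convex in $\epsilon$, which bounds the perturbation error in one line and lets us fix $\epsilon$ in advance. Next, we compare greedy steps with an optimal set until the bound is almost met, and we compare one last step with the set of all nodes. That step crosses the bound with enough room to absorb the perturbation error. Thus no covering theorem and no search are needed, and controllability follows because the determinant is positive.

Several ingredients come from earlier work. Running the greedy algorithm on a perturbed Gramian is the idea of \cite{tzoumas}; an iterative choice of $\epsilon$ for another metric appears in \cite{guo}. Diminishing returns for the log-determinant of Gramians is shown in \cite{summers}, and the determinant identity by which we prove it is familiar from sensor selection \cite{shamaiah}. The geometric decay of the greedy error is classical \cite{johnson,nemhauser}, and it is used in \cite{goyal} to reach a real-valued threshold up to a small shortfall. Our scaling, and the traces by which we choose the initial set, are the usual whitening and leverage scores of matrix sparsification \cite{spielman}. Our contribution is to combine the convexity bound, the last step and the initial set. We know of no earlier $O(\log n)$ guarantee for this problem that is exact and holds for all parameters.

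Section~\ref{sec:form} states the problem and the theorem of \cite{tzoumas}. Section~\ref{sec:main} contains the whole proof, for a one-pass algorithm with stronger guarantees. Section~\ref{sec:bis} recovers the theorem for the algorithm of \cite{tzoumas} itself, and Section~\ref{sec:conc} concludes. The Appendix, which no proof depends on, shows why two details of the original statement need care.

\section{Problem Formulation}\label{sec:form}

\paragraph*{Notation}
Let $\V=\{1,\ldots,n\}$ with $n\ge2$, the case $n=1$ being trivial. Logarithms are natural, $e_i$ is the $i$-th unit vector, and $\preceq$ is the semidefinite order. We use three textbook facts: $\det(I+XY)=\det(I+YX)$; if $0\preceq X\preceq Y$, then $\det X\le\det Y$; and if $0\prec X\preceq Y$, then $Y^{-1}\preceq X^{-1}$. As in \cite{tzoumas}, running times count operations on real numbers, with the matrices $W_i$ below given.

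\subsection{Actuator Placement Model}

An \emph{actuator set} $\Delta\subseteq\V$ defines the system
\[
\dot x=Ax+B(\Delta)u,\qquad B(\Delta)=\sum_{i\in\Delta}e_ie_i^T .
\]
Its Gramian over a fixed horizon $[0,t_1]$ is
\[
W_\Delta=\sum_{i\in\Delta}W_i,\qquad
W_i=\int_0^{t_1}e^{At}e_ie_i^Te^{A^Tt}\,dt\succeq0 .
\]
The pair $(A,B(\Delta))$ is controllable exactly when $\det W_\Delta>0$, and $W_\V\succ0$ always holds. The states reachable from the origin with unit energy fill a volume proportional to $\sqrt{\det W_\Delta}$.

\subsection{Actuator Placement Problem}

The problem is
\begin{equation}\tag{I}\label{pr}
\underset{\Delta\subseteq\V}{\text{minimize}}\ |\Delta|
\quad\text{subject to}\quad\log\det(W_\Delta^{-1})\le E,
\end{equation}
where a singular Gramian violates the constraint. It is feasible exactly when the \emph{slack}
\[
g\equiv E-\log\det(W_\V^{-1})
\]
is non-negative. We assume this, and write $\Delta^\star$ for a solution.

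Following \cite{tzoumas}, put $\tW_\Delta=W_\Delta/(2\lambda_{\max}(W_\V))$ and $\tE=E+n\log(2\lambda_{\max}(W_\V))$. Then
\begin{equation}\label{eq:tilde}
\tW_\Delta\preceq I/2,\qquad
\tE=g+\log\det(\tW_\V^{-1})\ge g+n\log2 .
\end{equation}
Given a tolerance $c>0$, and for $g>0$, Theorem 2 of \cite{tzoumas} asserts that the set $\Delta$ returned by its algorithm satisfies
\begin{align}
&(A,B(\Delta))\text{ is controllable},\label{eq:G1}\\
&\log\det(W_\Delta^{-1})\le E+c\tE,\label{eq:G2}\\
&|\Delta|/|\Delta^\star|=O(\Lambda),\label{eq:G3}
\end{align}
where
\[
\Lambda\equiv\log n+\max\Big\{\log\log\frac{n}{c\tE},\,\log\tE\Big\}+\log\frac1g
\]
and the double logarithm is dropped when undefined. By \eqref{eq:tilde}, $\Lambda\ge\log n$. If $a_0$ and $a$ are the initial and final accuracies of the bisection, the asserted running time is $O(n^5\log_2(1/a))$, multiplied by $\log_2(a_0/a)$ when $a\ne a_0$.

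\section{Minimal Actuator Sets by One Greedy Run}\label{sec:main}

We first introduce a perturbed Gramian and bound its error. Then we count greedy steps, and finally we combine the two estimates.

\subsection{An $\epsilon$-close Auxiliary Metric}

Factor $W_\V=LL^T$, and let $P_i=L^{-1}W_iL^{-T}$ and $P_\Delta=\sum_{i\in\Delta}P_i$. Then $0\preceq P_\Delta\preceq P_\V=I$, and the constraint of \eqref{pr} reads
\begin{equation}\label{eq:feas}
\det P_\Delta\ge e^{-g}.
\end{equation}
We guide the selection by the determinant of $(1-\epsilon)P_\Delta+\epsilon I$.

\begin{myproposition}[Convexity]\label{prop:conv}
If $0\preceq P\preceq I$ and $0\le\epsilon\le1$, then
\[
\det\big((1-\epsilon)P+\epsilon I\big)\le(1-\epsilon)\det P+\epsilon .
\]
\end{myproposition}
\begin{proof}
The left side is $\prod_j(\lambda_j+\epsilon(1-\lambda_j))$, where $\lambda_j\in[0,1]$ are the eigenvalues of $P$. This polynomial in $\epsilon$ has non-negative coefficients, so it is convex on $[0,1]$. The right side is its chord.
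\end{proof}

\subsection{Greedy Descent for the Auxiliary Metric}

Consider any family $M_\Delta=M_\emptyset+\sum_{i\in\Delta}X_i$ with $M_\emptyset\succ0$ and $X_i\succeq0$, and define
\[
f(\Delta)\equiv\log\det M_\V-\log\det M_\Delta .
\]
A \emph{greedy step} adds to $\Delta$ a node $i\notin\Delta$ that maximizes $\det M_{\Delta\cup\{i\}}$. It does nothing if $\Delta=\V$.

\begin{myproposition}[Greedy Descent]\label{prop:greedy}
Let $\gamma\ge0$ and $R\ge1$. Suppose that $f(S)\le\gamma$ for some $S\ne\emptyset$, and that $f(\Delta_0)\le R\gamma$. Then at most $|S|\log(nR)+2$ greedy steps lead from $\Delta_0$ to a set $\Delta$ with $f(\Delta)\le(1-n^{-2})\gamma$.
\end{myproposition}
\begin{proof}
For $i\notin\Delta$,
\[
f(\Delta)-f(\Delta\cup\{i\})=\log\det\big(I+X_i^{1/2}M_\Delta^{-1}X_i^{1/2}\big).
\]
This is non-negative, and it does not increase when $\Delta$ grows, because $M_\Delta^{-1}$ does not.

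Let $\Delta_t$ be the set after $t$ greedy steps, and $f_t=f(\Delta_t)$. Given $Q\subseteq\V$, add the nodes of $Q\setminus\Delta_t$ to $\Delta_t$ one at a time. This lowers $f$ to $f(Q)$ or less. Each node lowers $f$ by no more than it would if added to $\Delta_t$ directly, hence by at most $f_t-f_{t+1}$. Therefore,
\begin{equation}\label{eq:step}
f_t-f(Q)\le|Q|\,(f_t-f_{t+1}).
\end{equation}

With $Q=S$, \eqref{eq:step} gives $f_{t+1}-\gamma\le(1-1/|S|)(f_t-\gamma)$, and so $f_t-\gamma\le e^{-t/|S|}R\gamma$. Thus $f_t\le(1+1/n)\gamma$ at $t=\lceil|S|\log(nR)\rceil$. With $Q=\V$, for which $f(\V)=0$, it then gives
\[
f_{t+1}\le(1-1/n)f_t\le(1-n^{-2})\gamma .\qedhere
\]
\end{proof}

\subsection{Approximation Algorithm for Problem~\eqref{pr}}

\begin{algorithm}[h]
\caption{One-pass algorithm for Problem~\eqref{pr}.}\label{alg}
\begin{algorithmic}
\REQUIRE Slack $g\ge0$, matrices $P_1,\ldots,P_n$.
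\ENSURE Actuator set $\Delta$.
\STATE $\epsilon\leftarrow e^{-g}/n^2$, \quad $\Delta\leftarrow\{i:\tr P_i>g\}$
\WHILE{$\det P_\Delta<e^{-g}$}
\STATE add to $\Delta$ a node $i\notin\Delta$ that maximizes $\det\big((1-\epsilon)P_{\Delta\cup\{i\}}+\epsilon I\big)$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{mytheorem}[Guarantees for Algorithm~\ref{alg}]\label{th:main}
On every feasible instance of \eqref{pr}, Algorithm~\ref{alg} returns in time $O(n^5)$ a set $\Delta$ such that
\begin{align*}
&(A,B(\Delta))\text{ is controllable},\\
&\log\det(W_\Delta^{-1})\le E,\\
&|\Delta|/|\Delta^\star|\le3+2\log n+\log(1+2\log n).
\end{align*}
In particular, \eqref{eq:G1}--\eqref{eq:G3} hold for every $c>0$.
\end{mytheorem}
\begin{proof}
The algorithm takes greedy steps for $M_\Delta=(1-\epsilon)P_\Delta+\epsilon I$. Here $M_\V=I$ and $M_\Delta\succeq P_\Delta$, so $f(\Delta)=-\log\det M_\Delta$ and $f(\Delta^\star)\le g$.

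First, consider the initial set $\Delta_0$. It lies in $\Delta^\star$, since $1-\lambda\le-\log\lambda$ gives
\[
\sum_{i\notin\Delta^\star}\tr P_i=\tr(I-P_{\Delta^\star})\le-\log\det P_{\Delta^\star}\le g .
\]
Also, $\tr(I-P_{\Delta_0})=\sum_{i\notin\Delta_0}\tr P_i$ is at most $n$ and at most $ng$. Apply the weighted arithmetic--geometric mean inequality $\lambda+(1-\lambda)\epsilon\ge\epsilon^{1-\lambda}$ to the eigenvalues of $P_{\Delta_0}$. It yields
\begin{align*}
f(\Delta_0)&\le\tr(I-P_{\Delta_0})\log(1/\epsilon)\\
&\le n\min\{1,g\}(g+2\log n)\le Rg,
\end{align*}
where $R=n(1+2\log n)$.

Next, by Proposition~\ref{prop:greedy}, at most $|\Delta^\star|\log(nR)+2$ greedy steps lead to a set $\Delta$ with $f(\Delta)\le g-g/n^2$. For this set, Proposition~\ref{prop:conv} and $e^x\ge1+x$ give
\begin{align*}
(1-\epsilon)\det P_\Delta+\epsilon&\ge\det M_\Delta\ge e^{-g}(1+g/n^2)\\
&=e^{-g}+\epsilon g\ge(1-\epsilon)e^{-g}+\epsilon .
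\end{align*}
Hence $\det P_\Delta\ge e^{-g}$, so the algorithm stops here or earlier. Its output has at most $|\Delta^\star|(1+\log(nR))+2$ nodes, which gives the stated ratio. The output satisfies \eqref{eq:feas}, so it meets the energy bound and makes the system controllable.

Finally, forming the $P_i$ costs $O(n^4)$. There are at most $n$ steps, and each evaluates $O(n)$ determinants at cost $O(n^3)$.
\end{proof}

The initial set serves only to remove $g$ from the ratio. To obtain just \eqref{eq:G1}--\eqref{eq:G3}, start from the empty set and replace the second paragraph of the proof by $f(\emptyset)=n(g+2\log n)\le2n\tE$. The ratio is then at most $2+\log(2n^2\tE/g)=O(\Lambda)$.

\section{Minimal Actuator Sets by Bisection}\label{sec:bis}

Theorem~\ref{th:main} makes a search for $\epsilon$ unnecessary. Still, the theorem of \cite{tzoumas} is stated for a particular search, so we show that our two propositions cover it as well.

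\subsection{The Bisection Algorithm}

Let $\mathcal G(\epsilon)$ be the set obtained from $\emptyset$ by taking greedy steps for $M_\Delta=\tW_\Delta+\epsilon I$ until $\det M_\Delta\ge e^{-\tE}$. Say that $\Delta$ \emph{passes} at $\epsilon$ if
\[
\det(\tW_\Delta+\epsilon I)\le e^{c\tE}\det\tW_\Delta .
\]
Algorithm 3 of \cite{tzoumas} keeps an interval $[l,u]$, initially $[0,e^{-\tE}]$, and an accuracy $a$, initially $a_0$. Note that $e^{-\tE}<1/2$ by \eqref{eq:tilde}. With $\epsilon$ always denoting the current midpoint, it repeats the following round.
\begin{enumerate}
\item While $u-l>a$, compute $\mathcal G(\epsilon)$. Set $l\leftarrow\epsilon$ if it passes at $\epsilon$, and $u\leftarrow\epsilon$ otherwise.
\item If the last set computed (if any) fails at $\epsilon$, set $u\leftarrow\epsilon$.
\item Return $\mathcal G(\epsilon)$ if it passes at $\epsilon$. Otherwise, halve $a$.
\end{enumerate}
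For the final $\epsilon$, let $\phi=-\log\det(\tW_\V+\epsilon I)$. The explicit factor in \cite[Theorem 1]{tzoumas} is
\begin{equation}\label{eq:F}
F\equiv1+\log\frac{n\log(1/\epsilon)-\phi}{\tE-\phi}.
\end{equation}

\subsection{Approximation Efficiency of the Bisection Algorithm}

The inequality $|\Delta|/|\Delta^\star|\le F$, with exactly this $F$, is false in general (Appendix~\ref{app:F}). We prove it with $2F$, which leaves \eqref{eq:G3} intact. Like the original, our statement concerns runs that return a set; see Appendix~\ref{app:halt}.

\begin{mytheorem}[Guarantees for the Algorithm of \cite{tzoumas}]\label{th:bis}
Let $g,c>0$, and suppose that the bisection returns $\Delta$ with final accuracy $a$. Then \eqref{eq:G1} and \eqref{eq:G2} hold, and
\[
|\Delta|/|\Delta^\star|\le2F,\qquad F\le\Lambda+1+\log4,
\]
so \eqref{eq:G3} holds too. For $a_0\le1/2$, the running time is $O(n^5\log_2(1/a))$.
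\end{mytheorem}
\begin{proof}
The returned set passes, so $\det\tW_\Delta\ge e^{-(1+c)\tE}>0$. This gives \eqref{eq:G1} and \eqref{eq:G2}.

Next, let $R=e^{F-1}$. By \eqref{eq:tilde}, $0\le\phi\le\tE-g$. Since also $\log(1/\epsilon)\ge\tE$,
\begin{equation}\label{eq:R}
n\le R\le n\log(1/\epsilon)/g .
\end{equation}
Proposition~\ref{prop:greedy}, with $S=\Delta^\star$, $\Delta_0=\emptyset$ and $\gamma=\tE-\phi$, gives $|\Delta|/|\Delta^\star|\le2+\log(nR)\le2F$.

To bound $\epsilon$ from below, put $\epsilon_0=\frac12e^{-\tE}(1-e^{-c\tE})$. We claim that no test fails while $u\le\epsilon_0$. Indeed, a tested set $Q$ equals $\mathcal G(\epsilon')$ for some $\epsilon'\in[l,u]$, so $d\equiv\det(\tW_Q+\epsilon_0I)\ge e^{-\tE}$. Since $\tW_Q+\epsilon_0I\preceq(1-2\epsilon_0)\tW_Q+2\epsilon_0I$, Proposition~\ref{prop:conv} gives
\[
\det\tW_Q\ge d-2\epsilon_0\ge e^{-c\tE}d\ge e^{-c\tE}\det(\tW_Q+\epsilon I),
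\]
as claimed. A failure at most halves $u$, so $\epsilon\ge u/2\ge\epsilon_0/4$ throughout. Using $1-e^{-x}\ge x/(1+x)$ and $\tE\ge\log4$, we get
\begin{align*}
\log(1/\epsilon)&\le\tE+\log8+\log\big(1+1/(c\tE)\big)\\
&\le4\max\{\tE,\log(n/(c\tE))\}.
\end{align*}
Together with \eqref{eq:R}, this is the bound on $F$.

Finally, each pass through step 1 halves an interval whose length lies between $a$ and $1/2$, so there are at most $\log_2(1/a)$ passes in all. There are $1+\log_2(a_0/a)\le\log_2(1/a)$ rounds, and each call of $\mathcal G$ costs $O(n^5)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We derived the approximation theorem of \cite{tzoumas} from a chord inequality and an inequality for one greedy step. Along the way, the bisection, the tolerance and the restrictions on the parameters disappeared. The proof uses only that the $W_i$ are positive semidefinite with a positive definite sum, so it applies equally to infinite-horizon and observability Gramians. We have not determined the best constant in front of $\log n$, or the numerical precision that Algorithm~\ref{alg} needs when $g$ is large.

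\appendix

\subsection{The Factor $F$ Can Be Exceeded}\label{app:F}

Wolsey's bound \cite{wolsey} concerns a constraint $h(\Delta)=h(\V)$. Fact 1 of \cite{tzoumas}, from which \eqref{eq:F} is derived, applies it to a threshold constraint without truncating $h$ at the threshold. We give a system with $|\Delta|/|\Delta^\star|\ge14$ and $F<13$. It is a weighted form of the usual bad example for greedy set cover \cite{johnson}, encoded in the eigenvectors of $A$ as in \cite{olshevsky}.

Take groups $G_1,\ldots,G_{32}$, where $G_t$ has $2\lceil2^{16-t}\rceil$ nodes that share a total weight $2^{16-t}$ equally. Add nodes $b_1,\ldots,b_{32},p,q$ of weight zero. Then $n=2^{17}+64$, and each node $j$ has weight $\omega_j\le1/2$. Every node covers itself, $b_t$ covers $G_t$, $p$ covers one half of each group, and $q$ covers the other halves.

Set $w_{jj}=0$. For $i\ne j$, set $w_{ji}=1/n$ if $i$ covers $j$, and $w_{ji}=1/n+\omega_j$ otherwise. For $\Delta\ne\emptyset$, let
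\[
\kappa(\Delta)\equiv\sum_j\min_{i\in\Delta}w_{ji}
=1-\frac{|\Delta|}{n}+\text{uncovered weight}.
\]
Thus $\kappa(\V)=0$ and $\kappa(\{p,q\})<1$. Once $b_1,\ldots,b_{t-1}$ are chosen, $b_t$ covers new weight $2^{16-t}$. Any other node covers at most $\frac12\sum_{s=t}^{32}2^{16-s}$, which is strictly less. So greedy minimization of $\kappa$ chooses $b_1,b_2,\ldots$ in order, and for $1\le t\le27$,
\[
\kappa(\{b_1,\ldots,b_t\})\ge1-27/n+2^{-12}>1 .
\]

Now let $U_{ji}=\tau^{-w_{ji}/2}$, so that $U\to I$ as $\tau\to\infty$. Take $A=U^{-1}\diag(1,\ldots,n)U$ and $t_1=1$. Then
\[
UW_iU^T=\diag(Ue_i)\,K\diag(Ue_i),
\]
where $K\succ0$ is the Gram matrix of $e^t,\ldots,e^{nt}$ on $[0,1]$. Hence $UW_\Delta U^T$ lies between two positive multiples, independent of $\tau$, of the diagonal matrix with entries $\max_{i\in\Delta}\tau^{-w_{ji}}$. These entries are at least $1/\tau$. For $\Delta=\V$ they equal $1$, so $\lambda_{\max}(W_\V)$ stays bounded away from $0$ and $\infty$. Therefore, as $\tau\to\infty$,
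\[
-\log\det(\tW_\Delta+\epsilon I)=\kappa(\Delta)\log\tau+O(1),
\]
uniformly over $\Delta\ne\emptyset$ and $0\le\epsilon\le1/\tau$.

Fix $c>0$, choose $E$ so that $\tE=\log\tau$, and let $\tau$ be large. Every test passes, so the bisection returns with $1/(2\tau)\le\epsilon\le1/\tau$. The set $\{p,q\}$ is feasible for \eqref{pr}, whereas $\mathcal G(\epsilon)$ contains $b_1,\ldots,b_{28}$. The ratio is thus at least $14$, while $F\to1+\log n<12.8$.

\subsection{The Bisection Need Not Halt}\label{app:halt}

Let $A=0$ and $g>0$. Then $\mathcal G(\epsilon)=\V$ for all $0<\epsilon<e^{-\tE}$, and the test reads $n\log(1+2\epsilon)\le c\tE$. Take $a_0<e^{-\tE}$, and choose $c$ so that equality holds at the first midpoint. That midpoint becomes $l$, and every later test fails.

\end{document}
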